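\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Margulis measures for Anosov systems on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^1$ Anosov diffeomorphisms and flows with dense periodic orbits on complete manifolds of any dimension, without assuming uniform geometry. We prove that a system of Margulis measures exists if and only if the Gurevich entropy $h_G$ is finite, and we find all of the possible exponents: only $h_G$ on a closed manifold, and every $h\ge h_G$ on an open one. In the recurrent case the system with exponent $h_G$ is unique and has no atoms. We also give an Anosov diffeomorphism of a complete surface that has dense periodic points and no Margulis measures.
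\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A transitive Anosov diffeomorphism of a closed manifold carries a distinguished family of measures on its unstable leaves. Stable holonomies preserve these measures, and the dynamics multiplies them by a constant $e^h$. They are called Margulis measures. They are unique up to scale, and $h$ is the topological entropy \cite{Mar,RS,BM}.

Ben Ovadia and DeWitt \cite[Thm.~1.5]{BD} constructed such measures, for one value of $h$, for Anosov diffeomorphisms of complete surfaces that have dense periodic points and uniform geometry. In this paper we remove the restrictions on the dimension and on the geometry, we include flows, and we determine exactly which values of $h$ occur. We first describe the setting.

\subsection{Definition of Anosov Systems}
Throughout, $M$ is a connected, complete Riemannian manifold without boundary. Foliations are continuous and have $C^1$ leaves: in suitable smooth charts, their plaques are the graphs of a continuous family of $C^1$ maps.

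\begin{definition}\label{def:anosov}
A $C^1$ diffeomorphism $f$ of $M$ is \emph{Anosov} if there are a continuous invariant splitting $TM=E^u\oplus E^s$ into non-zero bundles, tangent to invariant foliations $W^u$ and $W^s$, and constants $C\ge1$, $\lambda>0$ such that
\begin{equation}\label{eq:anosov}
\|df^t|_{E^s}\|\le Ce^{-\lambda t}\quad\text{and}\quad\|df^{-t}|_{E^u}\|\le Ce^{-\lambda t}\qquad(t\ge0).
\end{equation}
In this case we put $E^{cu}=E^u$ and $W^{cu}=W^u$.

A $C^1$ flow $f=(f^t)$ with non-vanishing generator $X$ is \emph{Anosov} if the same holds for a splitting $TM=E^u\oplus\R X\oplus E^s$, the sets $W^{cu}(x)=\bigcup_tf^tW^u(x)$ form a foliation tangent to $E^{cu}=E^u\oplus\R X$, and $\|df^{-t}|_{E^{cu}}\|\le C$ for $t\ge0$.

An \emph{Anosov system} is an Anosov diffeomorphism or flow.
\end{definition}

The last condition on a flow holds when its speed is bounded above and below and the angle between $X$ and $E^u$ is bounded below. As in \cite{UY}, the foliations are part of the definition. For the uniform Anosov diffeomorphisms of \cite{BD} they are supplied by the stable manifold theorem. We assume no bound on $df$, on the angle between $E^s$ and $E^u$, on the modulus of continuity of the splitting, or on the geometry of $M$.

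Times range over $\Z$ for a diffeomorphism and over $\R$ for a flow. Accordingly, $dt$ is counting measure or Lebesgue measure, and $\int_a^b$ is the integral over $a\le t<b$.

\begin{definition}
A \emph{Margulis system with exponent $h\in\R$} is a family $\mu$ of locally finite Borel measures, one on each leaf of $W^{cu}$ and not all zero, that is invariant under stable holonomies and satisfies $\mu(f^tA)=e^{ht}\mu(A)$ for all $t$ and all Borel subsets $A$ of a leaf.
\end{definition}

For a closed ball $A$ in a leaf of $W^{cu}$ and a closed ball $S$ in a leaf of $W^s$, set
\begin{equation}\label{eq:green}
Z_t(A,S)=\#(f^tA\cap S),\qquad G_h(A,S)=\int_0^\infty e^{-ht}Z_t(A,S)\,dt.
\end{equation}
When periodic orbits are dense, the finiteness of the \emph{Green function} $G_h(A,S)$ does not depend on $A$ and $S$ (Proposition \ref{prop:compare}), so we write simply $G_h<\infty$ or $G_h=\infty$. The \emph{Gurevich entropy} is
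\[
h_G=\inf\{h\in\R:G_h<\infty\},\qquad\inf\varnothing=\infty.
\]
For a diffeomorphism this agrees with the usual definition by the growth of periodic points in a bounded open set (Corollary \ref{cor:periodic}). We call $f$ \emph{recurrent} if $h_G<\infty$ and $G_{h_G}=\infty$.

\subsection{Main Result}
The existence of Margulis measures is decided by the Gurevich entropy and by whether $M$ is compact.

\begin{thm}\label{thm:main}
Let $f$ be an Anosov system with dense periodic orbits on a complete manifold $M$ of any dimension. Then $h_G>0$, and the set of exponents of Margulis systems for $f$ is
\[
\begin{cases}
\{h_G\}&\text{if $M$ is closed,}\\
[h_G,\infty)&\text{if $M$ is open and $h_G<\infty$,}\\
\varnothing&\text{if $M$ is open and $h_G=\infty$.}
\end{cases}
\]
Moreover, every Margulis system has the following properties.
\begin{enumerate}
\item It has full support on every leaf.
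\item If $f$ is a diffeomorphism and the backward orbit of $x$ does not tend to infinity, then $W^u(x)$ has infinite mass. If also $\dim E^u=1$, then so does every ray in $W^u(x)$.
\end{enumerate}
\end{thm}

A single upper bound on the derivative makes the entropy finite.

\begin{cor}\label{cor:uniform}
In the setting of Theorem \ref{thm:main}, suppose that $J=\sup_M\abs{\det df^1|_{E^{cu}}}$ is finite. Then $h_G\le\log J$, and $f$ has a Margulis system. In particular, \cite[Thm.~1.5]{BD} holds for uniform Anosov diffeomorphisms in every dimension, with rays replaced by leaves when $\dim E^u>1$.
\end{cor}

The construction in \cite{BD} does not exclude atoms or non-uniqueness. Both can occur only when the Green function is finite.

\begin{thm}\label{thm:dichotomy}
In the setting of Theorem \ref{thm:main}, let $\mu$ be a Margulis system with exponent $h$.
\begin{enumerate}
\item If $f$ is recurrent and $h=h_G$, then the forward orbit of $\mu$-almost every point returns to some compact set at arbitrarily large times, $\mu$ has no atoms, and every Margulis system with exponent $h$ is a multiple of $\mu$.
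\item Otherwise, the forward orbit of $\mu$-almost every point tends to infinity.
\end{enumerate}
\end{thm}

Both of the non-compact cases of Theorem \ref{thm:main} occur for surface diffeomorphisms. Thus one cannot simply delete the uniformity hypothesis from \cite[Thm.~1.5]{BD}: finite entropy has to take its place.

\begin{thm}\label{thm:examples}
There are $C^\infty$ Anosov diffeomorphisms $f_0$ and $f_\infty$ of complete open surfaces, both with dense periodic points, such that:
\begin{enumerate}
\item $h_G(f_\infty)=\infty$, so $f_\infty$ has no Margulis system;
\item $h_G(f_0)<\infty$, and some Margulis system of $f_0$ gives finite mass to an unstable ray.
\end{enumerate}
\end{thm}

We do not claim that the metrics in Theorem \ref{thm:examples} have uniform geometry. Nor do we classify the Margulis systems with a given exponent $h$ when $G_h<\infty$.

\subsection{Motivation}
The work \cite{BD} was prompted by a question from partially hyperbolic dynamics \cite[Question 3.13]{CRRU}, which asks whether a complete surface with Anosov dynamics and dense periodic points is a torus. Margulis measures enter through Hiraide's proof of the Franks--Newhouse theorem \cite{Hir}. Ures and Yu \cite{UY} have since answered the question positively for surfaces of finite type. Their argument is topological and needs no uniformity, and it is natural to ask what remains of the measure theory in that generality.

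Theorem \ref{thm:main} shows that Margulis measures detect compactness in every dimension: $M$ is closed exactly when there is one exponent and no other. The theorem also gives the analogue of \cite[Thm.~1.5]{BD} for flows on non-compact $3$-manifolds, which is left open in \cite[\S1.4]{BD}.

\subsection{Earlier Constructions in Non-Compact Settings}
The form of Theorem \ref{thm:main} is familiar in two settings. The first is that of geodesic flows in negative curvature, where Margulis systems come from conformal densities on the ideal boundary. Patterson \cite{Pat} and Sullivan \cite{Su79} constructed these at the critical exponent. For groups that are not convex cocompact, larger exponents were obtained by Sullivan \cite{Su87}; see also \cite{Rob11}. Theorem \ref{thm:dichotomy} is the counterpart of the Hopf--Tsuji--Sullivan dichotomy \cite{Su79,Rob03}.

The second setting is that of countable Markov shifts and local homeomorphisms. Here the relevant results are due to Pruitt \cite{Pru}, Sarig \cite{Sar}, Cyr \cite{Cyr}, Thomsen \cite{Tho} and Shwartz \cite{Shw}. The proof in \cite{BD} passes to this setting by a Markov partition of bounded degree. It uses uniform geometry to build the partition, and dimension two to control holonomies across the boundaries of the rectangles.

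For other non-compact flows, Florio, Schapira and Vaugon \cite{FSV} construct a probability measure of maximal entropy, assuming Lipschitz bounds, expansivity and strong positive recurrence. See also \cite{CTW} for non-compact systems with specification. On closed manifolds, recent constructions of leafwise measures include \cite{BSYY} and Butler's version of the Patterson--Sullivan construction for Anosov flows \cite{But}.

\subsection{Outline of the Proof}
We use neither an ideal boundary nor a coding. In Section \ref{sec:counting} we compare the numbers $Z_t(A,S)$ for different $A$ and $S$. Holonomies are applied only at the two ends of an orbit segment, so the geometry along its middle plays no role.

In Section \ref{sec:measures} we fix a stable ball $S$ and regard $A\mapsto G_h(A,S)$ as a measure on the leaves of $W^{cu}$. We normalize it and take a limit. In the recurrent case we let $h$ decrease to $h_G$, following Patterson. When $G_h<\infty$ we send $S$ to infinity, as in Martin boundary theory and in \cite{Su87,Cyr,Tho}.

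The difficulty is holonomy invariance, because the mass could come mostly from the edge of $S$. Plante \cite{Pla} meets the same problem when he builds transverse measures from leaves, and solves it by a growth hypothesis. We have no control on growth near infinity. The key step is Lemma \ref{lem:doubling}, which finds stable balls, arbitrarily far away, on which the Green function is doubling. If there were none, the Green function would grow exponentially along every excursion from a large compact set. Excursions would then have bounded length, and $M$ would be compact.

Section \ref{sec:recurrence} treats uniqueness and completes the proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}. Section \ref{sec:examples} contains the examples.

\section{Counting Intersections of Leaves}\label{sec:counting}

In this section $f$ is an Anosov system. We show that $h_G$ is well defined, bound it by volume growth, and relate it to periodic points.

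\subsection{Basic Properties of Anosov Systems}
Let $M^{cu}$ and $M^s$ be the disjoint unions of the leaves of $W^{cu}$ and of $W^s$, each leaf having its manifold topology and its intrinsic distance. A compact subset of either space meets finitely many leaves. We write $B^{*}_R(x)$ for the closed ball in $W^*(x)$, where $*\in\{s,u,cu\}$, and $A^{+R}$ for the closed leafwise $R$-neighborhood of $A$. The leaves are complete because $M$ is, so $A^{+R}$ is compact when $A$ is. For a set of times $I$ we write $f^IA=\bigcup_{t\in I}f^tA$. We fix
\[
I=\{0\}\text{ for a diffeomorphism},\qquad I=[-1,1]\text{ for a flow}.
\]

A \emph{product chart} is a homeomorphism $\chi$ from $\R^a\times\R^b$ onto an open subset of $M$ that sends the sets $\R^a\times\{\cdot\}$ and $\{\cdot\}\times\R^b$ onto open subsets of leaves of $W^{cu}$ and $W^s$. A \emph{box} is the image under $\chi$ of a product of two closed discs. It is a union of compact $cu$-plaques, and also of compact stable plaques. We will use the following standard facts about two transverse foliations. They hold because, on a compact subset of $M$, small leafwise balls are uniformly Lipschitz graphs.
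\begin{enumerate}
\item[(B1)] Every point is interior to a box whose plaques have arbitrarily small leafwise diameter. The plaques of any one box have diameter bounded above and volume bounded below.
\item[(B2)] A compact subset of $M^s$ meets finitely many stable plaques of a given box, and likewise for $M^{cu}$.
\item[(B3)] Given a compact $K\subset M$ and $R>0$, there are $N$ and a finite family of boxes, which may be taken with arbitrarily small plaques, such that every ball $B_R^s(x)$ or $B_R^{cu}(x)$ with $x\in K$ contains a plaque of the family and is covered by $N$ such plaques.
\end{enumerate}

A \emph{stable holonomy} is a homeomorphism between open subsets of $cu$-leaves obtained by sliding along stable plaques in the interiors of finitely many boxes, one after another. It moves points a bounded distance along stable leaves. Any two points of a stable leaf are related by a stable holonomy. So are any two $cu$-plaques of a box, since each box is interior to a larger one. We define $cu$-holonomies symmetrically.

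We use \eqref{eq:green} for all relatively compact Borel sets $A\subset M^{cu}$ and $S\subset M^s$. The function $t\mapsto Z_t(A,S)$ is locally bounded, by (B2) and the compactness of $f^{[0,t]}\overline A$. It is measurable because a $cu$-leaf and a stable leaf meet in a countable set. A change of variable gives
\begin{equation}\label{eq:shift}
G_h(A,S)\le e^{hr}G_h(A,f^rS)\qquad(r\ge0).
\end{equation}

\begin{lemma}\label{lem:holonomy}
Let $t\ge0$.
\begin{enumerate}
\item If a stable holonomy $\Gamma$ moves the points of $A$ a leafwise distance at most $R$, then $Z_t(A,S)\le Z_t(\Gamma A,S^{+CRe^{-\lambda t}})$.
\item If a $cu$-holonomy $\Gamma$ moves the points of $S$ a leafwise distance at most $R$, then $Z_t(A,S)\le Z_t(A^{+CR},\Gamma S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Gamma$ is injective. In the first case, $f^t\Gamma x$ is within stable distance $CRe^{-\lambda t}$ of $f^tx$. In the second, $f^{-t}\Gamma y$ is within $cu$-distance $CR$ of $f^{-t}y$.
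\end{proof}

\subsection{The Gurevich Entropy}
In this subsection we assume that periodic orbits are dense. The first lemma is a standard consequence of the local product structure.

\begin{lemma}\label{lem:crossing}
If $V\subset M^{cu}$ and $T\subset M^s$ are open and non-empty, then $f^tV\cap T\ne\varnothing$ for arbitrarily large $t$. Hence the same holds for any two non-empty open subsets of $M$.
\end{lemma}
\begin{proof}
Let $p$ be periodic, and let $L=\bigcup_tf^tW^u(p)$. If the interior of a box $B$ meets $\overline L$, then $L$ contains a $cu$-plaque of $B$. This plaque meets the stable leaf of each periodic point $q\in B$. Iterating by multiples of the period of $q$ gives $q\in\overline L$. Thus $\intr B\subset\overline L$, and by connectedness $L$ is dense.

Choose $p$ so close to a point of $V$ that a stable holonomy $\Gamma$ maps a neighborhood $V'$ of $p$ in $W^{cu}(p)$ into $V$. The dense set $L$ enters a small box around a point of $T$, so it contains a point $z\in T$. There are arbitrarily large $t$ with $f^{-t}z\in V'$. For these $t$, the point $f^t\Gamma f^{-t}z$ lies in $f^tV$, and it converges to $z$ in $W^s(z)$.
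\end{proof}

\begin{lemma}\label{lem:cover}
Let $A\subset M^{cu}$ be compact, and let $U\subset M^{cu}$ be compact with non-empty interior. Then $A$ is covered by the domains of finitely many stable holonomies $\Gamma_i$ with images in $f^{r_i}U$, where $r_i\ge0$. Consequently, there is $R$ such that
\begin{equation}\label{eq:cover}
Z_t(A,S)\le\sum_iZ_{t+r_i}\big(U,S^{+Re^{-\lambda t}}\big)
\end{equation}
for all $t\ge0$ and all compact $S\subset M^s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:crossing}, the stable leaf of each $x\in A$ meets $f^r(\intr U)$ for some $r\ge0$. This gives a holonomy defined near $x$. Pass to a finite subcover and apply Lemma \ref{lem:holonomy}(1).
\end{proof}

It will be important that $R$ and the $r_i$ in \eqref{eq:cover} do not depend on $S$.

\begin{prop}\label{prop:compare}
Let $A,U\subset M^{cu}$ and $S,T\subset M^s$ be compact, and suppose that $U$ and $T$ have non-empty interior. For $h$ in any bounded interval, there is a constant $c$ independent of $h$ such that
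\[
G_h(A,S)\le c\,(1+G_h(U,T)).
\]
Moreover $G_0(U,T)=\infty$. In particular, $h_G\in[0,\infty]$ is well defined, and $G_h(U,T)>0$ for all $h$.
\end{prop}
\begin{proof}
Choose a ball $T'$ and $\epsilon>0$ with $(T')^{+\epsilon}\subset T$. By Lemma \ref{lem:crossing}, the $cu$-leaf of each point of $S$ meets $f^{-r}(\intr T')$ for some $r\ge0$. Compactness and Lemma \ref{lem:holonomy}(2) give $R'$ and finitely many $r'_j\ge0$ with
\[
Z_t(A,S)\le\sum_jZ_{t+r_j'}(A^{+R'},T').
\]
Applying \eqref{eq:cover} to $A^{+R'}$, we obtain $Z_t(A,S)\le\sum_{i,j}Z_{t+r_i+r_j'}(U,T)$ for all large $t$. Integration gives the inequality.

By Lemma \ref{lem:crossing}, $Z_t(f^IU,T)\ge1$ on arbitrarily distant translates of $I$. So $G_0(f^IU,T)=\infty$, and the inequality gives $G_0(U,T)=\infty$.
\end{proof}

The following observation will be used several times. Let $B$ be a box whose plaques have diameter at most $R$, and let $S$ be one of its stable plaques. Then for $t\ge0$,
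\begin{equation}\label{eq:plaques}
f^t(A^{+CR})\text{ contains at least }Z_t(A,S)\text{ distinct $cu$-plaques of }B,
\end{equation}
namely those through the points of $f^tA\cap S$.

\begin{lemma}\label{lem:volume}
We have $h_G\le\log J$, where $J=\sup_M\abs{\det df^1|_{E^{cu}}}$.
\end{lemma}
\begin{proof}
If $J<\infty$, the leafwise volume of $f^t(A^{+CR})$ is $O(J^t)$. By \eqref{eq:plaques} and (B1), so is $Z_t(A,S)$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $M$ is closed, then $f$ is recurrent.
\end{lemma}
\begin{proof}
This is classical; we include the usual submultiplicativity argument. Lemma \ref{lem:volume} gives $h_G<\infty$. Let $n(t)$ be the supremum over $x$ of the least number of unit $cu$-balls needed to cover $f^tB_1^{cu}(x)$. Then $n(t+t')\le n(t)n(t')$.

Choose a finite union $S$ of stable plaques that meets every unit $cu$-ball. The unit balls centered at the points of $S\cap f^tB^{cu}_{1+C}(x)$ cover $f^tB^{cu}_1(x)$. By (B3) and Lemma \ref{lem:holonomy}(1), there are $N$ and compact sets $A'$, $S'$ with
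\[
n(t)\le\sup_xZ_t(B_{1+C}^{cu}(x),S)\le NZ_t(A',S').
\]
In particular, $n$ is locally bounded. By (B2) and (B3), a unit $cu$-ball contains a bounded number of points of $S$, so $Z_t(B_1^{cu}(x),S)=O(n(t))$. If $n(t_0)=e^{h't_0}$ for some $t_0>0$, then $n(t)=O(e^{h't})$, and hence $h_G\le h'$. Therefore $NZ_t(A',S')\ge n(t)\ge e^{h_Gt}$ for all $t>0$, and $G_{h_G}=\infty$.
\end{proof}

\subsection{Periodic Points}
Let $f$ be an Anosov diffeomorphism, and let $P_n(Y)$ be the number of fixed points of $f^n$ in $Y$. The next lemma does not assume that periodic points are dense. We write $D_r$ for the closed disc of radius $r$ about $0$ in either factor of a product chart.

\begin{lemma}\label{lem:closing}
In a product chart, let $B_r=D_r\times D_r$, $A_r=D_r\times\{0\}$ and $S_r=\{0\}\times D_r$. For all large $n$,
\[
Z_n(A_1,S_1)\le P_n(B_2)\quad\text{and}\quad P_n(B_1)\le Z_n(A_2,S_2).
\]
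\end{lemma}
\begin{proof}
Consider the images under $f^{-n}$ of the unstable plaques of $B_2$, and under $f^n$ of its stable plaques. For large $n$, any such image that meets $B_2$ lies in one plaque of the chart and has coordinate diameter less than $1$.

Suppose that $z=(a,b)$ and $f^nz=(a',b')$ lie in $B_1$. Then $f^{-n}(D_2\times\{b'\})=Q\times\{b\}$ with $Q\subset D_2$. We call $Q\times D_2$ the strip of $z$. The image of each of its stable plaques meets $D_2\times\{b'\}$, so it lies in $B_2$. Since $Q$ is connected and $f$ preserves both foliations, $f^n$ has the form $\alpha\times\beta$ on the strip, where $\alpha\colon Q\to D_2$ is a homeomorphism and $\beta\colon D_2\to D_2$ is continuous.

Brouwer's theorem gives fixed points of $\alpha^{-1}$ and $\beta$. They are unique, because a stable or unstable leaf contains at most one fixed point of $f^n$. So the strip contains exactly one fixed point of $f^n$. It also contains exactly one point of $A_2\cap f^{-n}S_2$, namely $(\alpha^{-1}(0),0)$.

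For any point $w$ of the strip, $Q$ is the projection of the preimage of the unstable plaque of $B_2$ through $f^nw$. Hence two strips are equal or disjoint. The strips cover $B_1\cap f^{-n}B_1$, so their number lies between the two sides of each inequality.
\end{proof}

\begin{cor}\label{cor:periodic}
If periodic points are dense, then $h_G=\limsup_n\frac1n\log P_n(O)$ for every non-empty bounded open set $O\subset M$.
\end{cor}
\begin{proof}
The set $O$ contains a box of the form $B_2$ and is covered by finitely many of the form $B_1$. Apply Lemma \ref{lem:closing}, Proposition \ref{prop:compare} and the root test.
\end{proof}

\section{Margulis Measures through Green Functions}\label{sec:measures}

In this section and the next, $f$ is an Anosov system with dense periodic orbits. We fix a closed ball $U\subset M^{cu}$.

\subsection{Properties of Margulis Systems}
We begin with the restrictions that every Margulis system satisfies.

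\begin{prop}\label{prop:necessary}
Let $\mu$ be a Margulis system with exponent $h$. Then $h\ge h_G$ and $h>0$, and $\mu$ satisfies (1) and (2) of Theorem \ref{thm:main}. Moreover, for every compact $K\subset M$ and $R>0$,
\begin{equation}\label{eq:balls}
0<\inf_{x\in K}\mu(B_R^{cu}(x))\le\sup_{x\in K}\mu(B_R^{cu}(x))<\infty.
\end{equation}
\end{prop}
\begin{proof}
If some ball had measure zero, then by Lemma \ref{lem:cover} so would every compact set. This proves full support. All $cu$-plaques of a box have the same measure, which is positive and finite, so \eqref{eq:balls} follows from (B3). By \eqref{eq:plaques}, there is $c>0$ with $cZ_t(A,S)\le e^{ht}\mu(A^{+CR})$. Hence $h\ge h_G$.

Let $p$ be a point of period $\ell$. Let $Y\subsetneq W^{cu}(p)$ be a compact neighborhood of $p$, or of the orbit of $p$ in the case of a flow. Each point of $W^{cu}(p)$ lies in $f^{n\ell}Y$ for all large $n$. By full support and Fatou's lemma,
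\[
\mu(Y)<\mu(W^{cu}(p))\le\liminf_ne^{hn\ell}\mu(Y).
\]
Thus $h>0$.

Finally, let $f$ be a diffeomorphism, and suppose that $f^{-n_k}x$ stays in a compact set for some $n_k\to\infty$. By \eqref{eq:balls}, $\mu(W^u(x))\ge e^{hn_k}\mu(B_1^u(f^{-n_k}x))\to\infty$. If $L\subset W^u(x)$ is a ray, then the endpoints of the rays $f^{-n_k}L$ stay in a compact set. These rays have infinite length, so they contain unit balls whose centers stay in a compact set, and the same estimate applies.
\end{proof}

\subsection{Limits of Green Functions}
All of our measures come from the following criterion.

\begin{prop}\label{prop:limit}
Let $h_k\ge0$ converge to $h\in\R$, and let $y_k\in M$. Suppose that the numbers $a_k=G_{h_k}(U,B_4^s(y_k))$ are finite, and that:
\begin{enumerate}
\item[(a)] $\liminf_ka_k^{-1}G_{h_k}(U,B_1^s(y_k))>0$;
\item[(b)] $a_k^{-1}\int_0^{t_0}Z_t(A,B_4^s(y_k))\,dt\to0$ for every compact $A\subset M^{cu}$ and every $t_0>0$.
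\end{enumerate}
Then there is a Margulis system with exponent $h$.
\end{prop}
\begin{proof}
Let $\psi_k\colon M^s\to[0,1]$ be $1$-Lipschitz along leaves, equal to $1$ on $B_1^s(y_k)$, and zero outside $B_2^s(y_k)$. For $\phi\in C_c(M^{cu})$, put
\[
\nu_k(\phi)=\frac1{a_k}\int_0^\infty e^{-h_kt}\sum_{x\in M}\phi(x)\psi_k(f^tx)\,dt.
\]
By (b), any bounded range of $t$ contributes $o(1)$ as $k\to\infty$.

\emph{Existence of a limit.} Let $A$ be compact. Once $Re^{-\lambda t}\le1$, inequality \eqref{eq:cover} gives $Z_t(A,B_3^s(y_k))\le\sum_iZ_{t+r_i}(U,B_4^s(y_k))$ for all $k$. Together with (b), this yields
\begin{equation}\label{eq:bounded}
\limsup_ka_k^{-1}G_{h_k}(A,B_3^s(y_k))\le c_A\coloneqq\sum_ie^{hr_i}.
\end{equation}
So each sequence $\nu_k(\phi)$ is bounded. Let $\mu(\phi)$ be its limit along a fixed non-principal ultrafilter on $\N$. This is a positive linear functional, and it defines a Radon measure on every leaf. If $\phi\ge1_U$, then $\mu(\phi)>0$ by (a).

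\emph{Conformality.} For $r\ge0$,
\[
\nu_k(\phi\circ f^{-r})=\frac{e^{h_kr}}{a_k}\int_r^\infty e^{-h_kt}\sum_x\phi(x)\psi_k(f^tx)\,dt=e^{h_kr}\nu_k(\phi)+o(1).
\]
Hence $\mu(f^rA)=e^{hr}\mu(A)$, first for $r\ge0$ and then for all $r$.

\emph{Holonomy invariance.} Let $\Gamma$ be a stable holonomy whose domain contains $A=\supp\phi$. Then
\[
\nu_k(\phi\circ\Gamma^{-1})-\nu_k(\phi)=\frac1{a_k}\int_0^\infty e^{-h_kt}\sum_{x\in A}\phi(x)\big(\psi_k(f^t\Gamma x)-\psi_k(f^tx)\big)\,dt.
\]
Given $\epsilon\in(0,1)$, choose $t_0$ so that $f^t\Gamma x$ and $f^tx$ are within stable distance $\epsilon$ for all $x\in A$ and $t\ge t_0$. For these $t$ and all $k$,
\[
\abs{\psi_k(f^t\Gamma x)-\psi_k(f^tx)}\le\epsilon\,1_{B_3^s(y_k)}(f^tx).
\]
The times $t<t_0$ contribute $o(1)$, by (b) for $A$ and $\Gamma A$. Thus \eqref{eq:bounded} gives $\abs{\mu(\phi\circ\Gamma^{-1})-\mu(\phi)}\le\epsilon c_A\|\phi\|_\infty$. Now let $\epsilon\to0$.
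\end{proof}

\begin{cor}\label{cor:recurrent}
If $f$ is recurrent, then it has a Margulis system with exponent $h_G$.
\end{cor}
\begin{proof}
Take $y_k$ constant and $h_k$ strictly decreasing to $h_G$. Then $a_k$ is finite and tends to infinity by monotone convergence. This gives (b), and (a) follows from Proposition \ref{prop:compare}.
\end{proof}

\subsection{Doubling at Infinity}
When $G_h<\infty$, we obtain (b) by sending $y_k$ to infinity. The next lemma shows that this can be done without losing (a).

\begin{lemma}\label{lem:doubling}
Suppose that $M$ is open and $G_h<\infty$. Fix a time $r>0$ with $4Ce^{-\lambda r}\le1$. Then outside every compact subset of $M$ there is a point $y$ with
\[
G_h(U,B_4^s(y))\le2e^{hr}\,G_h(U,B_1^s(y)).
\]
\end{lemma}
\begin{proof}
Put $g=f^r$ and $b(y)=G_h(U,B_1^s(y))$. We first check that $b$ is bounded above and away from zero on each compact set. Choose a ball $U'$ and $\epsilon>0$ with $(U')^{+C\epsilon}\subset U$. If $S$ and $S'$ are stable plaques of a box whose plaques have diameter at most $\epsilon$, then Lemma \ref{lem:holonomy}(2) and Proposition \ref{prop:compare} give
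\[
0<G_h(U',S)\le G_h(U,S')\le G_h(U^{+C\epsilon},S)<\infty.
\]
These bounds do not depend on $S'$, so the assertion follows from (B3).

Suppose that the conclusion fails for every $y$ outside a compact set $K$. We may assume that $K$ contains $f^{[0,r]}O$ for a non-empty open set $O\subset M$. Since $gB_4^s(y)\subset B_1^s(gy)$, inequality \eqref{eq:shift} gives
\[
b(gy)\ge e^{-hr}G_h(U,B_4^s(y))\ge2b(y)\qquad(y\notin K).
\]
Consider an excursion from $K$, that is, points $y,gy,\dots,g^{\ell-1}y$ outside $K$ such that $g^{-1}y$ and $g^\ell y$ lie in $K$. Then
\[
2^\ell\inf_{gK}b\le b(g^\ell y)\le\sup_Kb.
\]
So $\ell$ is at most a constant $\ell_0$. Consequently, every point whose forward and backward $g$-orbits both meet $K$ lies in the compact set $\bigcup_{i=0}^{\ell_0}g^iK$.

Such points are dense. Indeed, they include the intersection of $\bigcup_{t>r}f^tO$ and $\bigcup_{t>r}f^{-t}O$, and these two open sets are dense by Lemma \ref{lem:crossing}. Hence $M$ is compact, a contradiction.
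\end{proof}

\begin{cor}\label{cor:transient}
If $M$ is open and $G_h<\infty$, then $f$ has a Margulis system with exponent $h$.
\end{cor}
\begin{proof}
Take $h_k=h$, and let $y_k\to\infty$ be given by Lemma \ref{lem:doubling}. Then (a) holds. Since $M$ is complete, the closed $4$-neighborhood of $f^{[0,t_0]}A$ in $M$ is compact. For large $k$ it does not contain $y_k$, and then the integral in (b) is zero.
\end{proof}

\section{Recurrence and Uniqueness}\label{sec:recurrence}

We now relate the Green function to the behavior of typical orbits, adapting arguments that are standard for conformal densities \cite{Su79,Rob03}. Let $\mathcal E$ be the Borel set of points whose forward orbit tends to infinity.

\subsection{The Dichotomy}

\begin{prop}\label{prop:escape}
Let $\mu$ be a Margulis system with exponent $h$. If $G_h<\infty$, then $\mathcal E$ has full measure in every leaf. If $G_h=\infty$, then $\mathcal E$ has measure zero in every leaf.
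\end{prop}
\begin{proof}
Let $A\subset M^{cu}$ be a closed ball. Let $B$ be a box, $S$ one of its stable plaques, and $R$ a bound on the diameter of its plaques.

Suppose that $G_h<\infty$. Each $cu$-plaque of $B$ that meets $f^tA$ contains a point of $f^t(A^{+CR})\cap S$. If $c$ is the measure of such a plaque, then
\[
\int_0^\infty\mu(A\cap f^{-t}B)\,dt=\int_0^\infty e^{-ht}\mu(f^tA\cap B)\,dt\le c\,G_h(A^{+CR},S)<\infty.
\]
So almost every forward orbit spends a finite total time in each compact set. Applying this to $f^IK$ shows that it eventually leaves each compact set $K$.

Conversely, suppose that $\mathcal E$ has positive measure in some leaf. We may choose $B$ so that $\mathcal E$ has positive measure in one of its $cu$-plaques. There are $t_0$ and a Borel subset $F$ of this plaque, with $\mu(F)>0$, such that $d(f^tx,B)>CR$ for all $x\in F$ and $t\ge t_0$. Let $\widehat F$ be the union of the stable plaques of $B$ through $F$. Then $f^t\widehat F\cap B=\varnothing$ for $t\ge t_0$, so each orbit spends total time at most $t_0+1$ in $\widehat F$. Every $cu$-plaque of $B$ meets $\widehat F$ in a set of measure $\mu(F)$. By \eqref{eq:plaques},
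\[
\mu(F)\,G_h(A,S)\le\int_0^\infty\mu(A^{+CR}\cap f^{-t}\widehat F)\,dt\le(t_0+1)\,\mu(A^{+CR}).
\]
Thus $G_h<\infty$.
\end{proof}

\begin{prop}\label{prop:unique}
If $G_h=\infty$, then any two Margulis systems with exponent $h$ are proportional.
\end{prop}
\begin{proof}
We first show that two such systems $\mu$ and $\mu'$ cannot be mutually singular on a leaf $W$. Suppose that $Y\subset W$ is Borel and $\mu(Y)=\mu'(W\setminus Y)=0$. For a flow, replace $Y$ by the set of $x$ such that $f^tx\in Y$ for almost every $t$. By Fubini's theorem and conformality, both equalities persist. So in either case we may assume that $f^IY=Y$.

By Proposition \ref{prop:escape}, there are compact sets $K\subset M$ and $F\subset Y$ such that $\mu'(F)>0$ and every point of $F$ visits $K$ at arbitrarily large times. Choose $\rho>0$ so that $B_\rho^{cu}(z)\subset f^IB_1^u(z)$ for all $z\in K$. For a flow this is possible because $X$ is transverse to $W^u$ within $W^{cu}$.

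Fix $t_0$. For each $x\in F$, choose $t(x)\ge t_0$ with $f^{t(x)}x\in K$, and put
\[
V(x)=f^{-t(x)}B_\rho^{cu}(f^{t(x)}x),\qquad V^*(x)=f^{-t(x)}B_{(1+2C)\rho}^{cu}(f^{t(x)}x).
\]
By \eqref{eq:balls}, $\mu'(V^*(x))\le c\,\mu(V(x))$, where $c$ does not depend on $x$ or $t_0$. If $V(x')$ meets $V(x)$ and $t(x')\ge t(x)$, then $f^{t(x)}V(x')$ has diameter at most $2C\rho$, so $V(x')\subset V^*(x)$.

Cover $F$ by finitely many sets $V(x)$. Go through them in order of increasing $t(x)$, keeping each one that is disjoint from those already kept. We obtain disjoint sets $V(x_i)$ such that the $V^*(x_i)$ cover $F$. Each $V(x_i)$ lies in $f^I(F^{+\epsilon})$, where $\epsilon=Ce^{-\lambda t_0}$. Hence
\[
\mu'(F)\le c\sum_i\mu(V(x_i))\le c\,\mu\big(f^I(F^{+\epsilon})\big).
\]
As $t_0\to\infty$, the right side decreases to $c\,\mu(f^IF)=0$. This is a contradiction.

Now let $\mu_1$ and $\mu_2$ be systems with exponent $h$, scaled so that $\mu_1(U)=\mu_2(U)$. The positive and negative parts of $\mu_1-\mu_2$, defined locally on each leaf, are holonomy invariant and conformal with exponent $h$. They are mutually singular, so one of them is zero on all leaves. The other gives $U$ measure zero, so it vanishes too, by Proposition \ref{prop:necessary}.
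\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:uniform}]
By Proposition \ref{prop:necessary}, every Margulis system has properties (1) and (2), and its exponent is positive and at least $h_G$. In particular there is none if $h_G=\infty$.

If $M$ is closed, then Lemma \ref{lem:closed} and Corollary \ref{cor:recurrent} give a system with exponent $h_G$. Since $\mathcal E$ is empty, Proposition \ref{prop:escape} excludes every $h>h_G$.

Suppose that $M$ is open and $h_G\le h<\infty$. If $G_h<\infty$, apply Corollary \ref{cor:transient}. Otherwise $h=h_G$ and $f$ is recurrent, so Corollary \ref{cor:recurrent} applies.

In every case $h_G$ is either infinite or an exponent, so it is positive. Corollary \ref{cor:uniform} now follows from Lemma \ref{lem:volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
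Since $h\ge h_G$, the two cases are $G_h=\infty$ and $G_h<\infty$. Propositions \ref{prop:escape} and \ref{prop:unique} give everything except the statement on atoms. If $x$ is an atom, then $\mu(\{f^tx\})=e^{ht}\mu(\{x\})\to\infty$, so $x\in\mathcal E$ by \eqref{eq:balls}. In the first case $\mathcal E$ has measure zero, so there are no atoms.
\end{proof}

\begin{remark}
Completeness is needed in Theorem \ref{thm:main}. Remove the origin from a hyperbolic automorphism of the $2$-torus. Every stable leaf is still dense, so $fU$ is covered by some number $N$ of holonomy images of subsets of $U$. Every exponent is then at most $\log N$, although the surface is open.

Density of periodic points is necessary for diffeomorphisms of closed manifolds, in the following sense. If $f$ and $f^{-1}$ both have fully supported Margulis systems, their local product is a finite measure of full support. The map $f$ multiplies it by a constant, which must be $1$. So every point is non-wandering, and periodic points are dense by the closing lemma.
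\end{remark}

\section{Application to Anosov Diffeomorphisms of Open Surfaces}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. The surface is the infinite staircase \cite{HHW} with its vertices removed. The maps are products of multitwists, as in the constructions of Thurston and Penner \cite{Thu,Pen}, followed by a translation of the staircase. The translation makes orbits drift around the missing vertices, and this allows us to change the flat metric into a complete one. The use of wandering to obtain a complete Anosov metric goes back to White \cite{Whi}.

\subsection{The Staircase and Its Twists}
For $i\in\Z$, let $Q_i$ be a copy of $[0,1]^2$ without its corners, and let $\cC_i=Q_i\cup Q_{i+1}$. For even $i$, glue the right side of each of these two squares to the left side of the other, so that $\cC_i$ is a horizontal cylinder. For odd $i$, glue the top of each to the bottom of the other, so that $\cC_i$ is a vertical cylinder. The result is an open surface $M$ with a flat metric $\abs{\cdot}$ and a covering map $\pi\colon M\to(\R^2/\Z^2)\setminus\{0\}$. Let $\tau$ be the deck transformation taking $Q_i$ to $Q_{i+2}$.

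Fix integers $a_i\ge0$. Let $\beta\colon[0,1]\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. Define
\begin{align*}
\sH(x,y)&=(x+4y+2a_i\beta(y),\,y)&&\text{on }\cC_i\subset\R/2\Z\times[0,1],\ i\text{ even},\\
\sV(x,y)&=(x,\,y+4x+2a_i\beta(x))&&\text{on }\cC_i\subset[0,1]\times\R/2\Z,\ i\text{ odd}.
\end{align*}
These maps fix the boundaries of their cylinders and are shears of slope $4$ near them, so they are smooth diffeomorphisms of $M$. Put
\[
f=\tau\circ(\sH\circ\sV)^2,\qquad\sA=\begin{pmatrix}17&4\\4&1\end{pmatrix}^2.
\]
The map $f_0$ is given by $a_i=0$, and $f_\infty$ by $a_i=\abs i$.

Let $\Lambda>1$ be the leading eigenvalue of $\sA$. Let $u,s$ be orthonormal linear coordinates on $\R^2$ with $u\circ\sA=\Lambda u$ and $s\circ\sA=\Lambda^{-1}s$. They define closed forms $du$ and $ds$ on $M$. Let $P^+$ and $P^-$ be the cones $\{xy\ge0\}$ and $\{xy\le0\}$. The flat norm is comparable to $\abs{du}$ on $P^+$ and to $\abs{ds}$ on $P^-$.

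\begin{lemma}\label{lem:splitting}
There is a continuous invariant splitting with $E^u\subset P^+$ and $E^s\subset P^-$, tangent to invariant foliations. For $n\ge0$, $v\in P^+$ and $v'\in P^-$,
\begin{equation}\label{eq:flat}
\abs{du(df^nv)}\ge\Lambda^n\abs{du(v)},\qquad\abs{ds(df^{-n}v')}\ge\Lambda^n\abs{ds(v')}.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $df$ has determinant $1$ and is entrywise at least $\sA$. After conjugation by $\operatorname{diag}(1,-1)$, the same relation holds between $df^{-1}$ and $\sA^{-1}$. This gives \eqref{eq:flat}, and shows that $df^{\pm1}$ maps $P^\pm$ into its interior. Since area is preserved, the cone $df^n(P^+)$ has angle $O(\Lambda^{-2n})$, uniformly on $M$. These nested cones therefore converge to a continuous invariant line field $E^u$. We obtain $E^s$ in the same way.

Suppose that two integral curves of $E^s$ leave a point in the same direction and then separate. Locally both are graphs over the $s$-axis. Together with a non-trivial segment $\gamma$ in the $u$-direction, they form a contractible loop. The integral of $du$ over the image of this loop under $f^n$ is zero. But by \eqref{eq:flat}, the contribution of $f^n\gamma$ is unbounded, while the flat length of the other two sides tends to zero. So $E^s$ is uniquely integrable, and its integral curves form an invariant foliation. The same holds for $E^u$.
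\end{proof}

We say that an arc \emph{crosses} $\cC_i$ if it has a subarc in $\cC_i$ joining the two boundary circles. It \emph{traverses} $Q_i$ horizontally if it has a subarc in $Q_i$ joining the left and right sides, and vertically if it has one joining the top and bottom. A horizontal traversal of a square crosses the vertical cylinder containing it, and vice versa.

\begin{lemma}\label{lem:spread}
Let $\gamma$ be an unstable arc and $\sigma$ a stable arc, both non-trivial, and let $l\in\Z$.
\begin{enumerate}
\item For all large $n$, $f^n\gamma$ traverses $Q_l$ horizontally and $f^{-n}\sigma$ traverses $Q_l$ vertically. Hence $f^n\gamma\cap\sigma\ne\varnothing$ for all large $n$.
\item If $l$ is odd and $\gamma$ traverses $Q_l$ horizontally, then $f\gamma$ does so along at least $a_{l-3}+1$ disjoint subarcs.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $\sH$, $\sV$ and $\tau$ preserve the class of arcs tangent to $P^+$. If such an arc crosses a horizontal cylinder $\cC_i$, the image of the crossing under $\sH$ has horizontal displacement at least $4+2a_i$. So it traverses each of $Q_i$ and $Q_{i+1}$ horizontally along at least $a_i+1$ disjoint subarcs. The corresponding statement holds for $\sV$.

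Suppose that $\gamma$ crosses $\cC_i$, with $i$ odd. Applying this observation three times, we see that $\sV\sH\sV\gamma$ crosses $\cC_{i-3},\cC_{i-1},\cC_{i+1}$ and $\cC_{i+3}$. The next twist gives $a_{i-3}+1$ horizontal traversals of $Q_{i-2}$, which $\tau$ carries to $Q_i$. This proves (2). It also shows that $f\gamma$ traverses $Q_{i-1},\dots,Q_{i+6}$ horizontally. In particular $f\gamma$ crosses $\cC_{i-2}$, $\cC_i$ and $\cC_{i+2}$. By induction, $f^n\gamma$ traverses any given square horizontally for all large $n$.

For a general $\gamma$, the horizontal displacement of $f^n\gamma$ tends to infinity, since $df^n\ge\sA^n$ entrywise. So some iterate crosses a vertical cylinder, and the previous paragraph applies.

Similarly, some backward iterate of $\sigma$ crosses a horizontal cylinder $\cC_i$. The next one traverses $Q_{i-5},\dots,Q_{i+2}$ vertically, so it crosses $\cC_{i-2}$, $\cC_i$ and $\cC_{i+2}$, and we conclude by induction. Finally, a horizontal and a vertical traversal of the same square intersect.
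\end{proof}

\subsection{A Complete Metric}
Let $r(z)$ be the flat distance from $\pi(z)$ to $0$. Each component of $\{r<\frac12\}$ is the universal cover of a punctured disc. It consists of one quadrant from each $Q_i$, arranged in the order of the indices. On it $u$ and $s$ are well-defined functions, with $r^2=u^2+s^2$.

Choose $r_0>0$ so small that, starting from $\{r\le r_0\}$, all of the factors of $f$ and of $f^{-1}$ act linearly in these coordinates. Then $f^{\pm1}$ acts there as a lift of $\sA^{\pm1}$. Define the \emph{depth} and the \emph{height} of a point by
\[
k(z)=\max\Big\{0,\log_\Lambda\frac{r_0}{r(z)}\Big\},\qquad j(z)=\tfrac12\min\{i:z\in Q_i\}.
\]
Each twist moves a point at most to an adjacent square, and $\|\sA^{\pm1}\|=\Lambda$. Hence
\begin{equation}\label{eq:steps}
\abs{j\circ f-j}\le4,\qquad\abs{k\circ f-k}\le1.
\end{equation}

Near a vertex, $\sH$ and $\sV$ map each quadrant of type $P^+$ into itself. They map each of the other quadrants into its union with its two neighbors, which are of type $P^+$. The map $\tau$ preserves types and adds $2$ to the index. The inverses behave in the same way, with the types exchanged. Therefore, uniformly in $m$,
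\begin{equation}\label{eq:drift}
j(f^{\pm m}z)=j(z)\pm m+O(1)\quad\text{if }k(f^{\pm i}z)>0\text{ for }0\le i<m.
\end{equation}

Set
\[
w_u=k+\tfrac14\abs{j+k},\qquad w_s=k+\tfrac14\abs{j-k},\qquad\alpha=\tfrac{80}{81}.
\]
We write $\lesssim$ and $\asymp$ for inequality and equality up to multiplicative constants. The jumps of $w_u$ and $w_s$ are bounded, so a partition of unity gives smooth functions $\rho_u\asymp\Lambda^{\alpha w_u}$ and $\rho_s\asymp\Lambda^{\alpha w_s}$. Define
\[
\mathbf g=\rho_u^2\,du^2+\rho_s^2\,ds^2.
\]

\begin{lemma}\label{lem:metric}
The estimates \eqref{eq:anosov} hold for the metric $\mathbf g$.
\end{lemma}
\begin{proof}
We claim that, uniformly in $z$ and $n\ge0$,
\begin{equation}\label{eq:weights}
w_u(f^nz)\ge w_u(z)-n-O(1),\qquad w_s(f^{-n}z)\ge w_s(z)-n-O(1).
\end{equation}
Let $m$ be the first time in $[0,n]$ with $k(f^mz)=0$, or let $m=n$ if there is none. Put $\Delta=k(f^mz)-k(z)$, so that $m+\Delta\ge0$. By \eqref{eq:drift},
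\[
w_u(f^mz)-w_u(z)\ge\Delta-\tfrac14(m+\Delta)-O(1)\ge-m-O(1).
\]
If $m<n$, then $w_u(f^mz)=\frac14\abs{j(f^mz)}$, and \eqref{eq:steps} gives
\[
w_u(f^nz)\ge\tfrac14\abs{j(f^nz)}\ge w_u(f^mz)-(n-m).
\]
This proves the first inequality. The second follows on replacing $f$ by $f^{-1}$ and $j$ by $-j$.

The first $\lfloor k(z)\rfloor$ backward iterates of $z$ lie in $\{r\le r_0\}$, so $E^u(z)\subset\sA^{\lfloor k(z)\rfloor}P^+$. Thus $\abs{ds(v)}\lesssim\Lambda^{-2k}\abs{du(v)}$ for $v\in E^u$. Since $\abs{w_u-w_s}\le k/2$, it follows that $\|v\|_{\mathbf g}\asymp\rho_u\abs{du(v)}$. Now \eqref{eq:flat} and \eqref{eq:weights} give $\|df^nv\|_{\mathbf g}\gtrsim\Lambda^{(1-\alpha)n}\|v\|_{\mathbf g}$. The estimate on $E^s$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:complete}
The metric $\mathbf g$ is complete.
\end{lemma}
\begin{proof}
Suppose that a path $\gamma\colon[0,1)\to M$ of finite $\mathbf g$-length tends to infinity. Since $\rho_u,\rho_s\gtrsim1$, its flat length is finite, so $\pi\circ\gamma$ converges in the torus. The limit is $0$, because $\pi$ is a covering. Thus $r\to0$ along $\gamma$, and we may assume that $\gamma$ lies in one component of $\{r<r_0\}$.

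If $j$ is bounded along $\gamma$, then $\rho_u,\rho_s\gtrsim\Lambda^{5\alpha k/4}\gtrsim1/r$ there. The length of $\gamma$ is then at least a multiple of $\int\abs{dr}/r=\infty$, a contradiction.

Suppose that $j$ is unbounded above. Then $\gamma$ winds infinitely often, so there are times tending to $1$ at which $s=0$ and $j\ge0$. Let $z$ be the position at such a time, and let $\delta=r(z)$, which we may assume is small. Choose $\theta\in\{1,\frac9{10}\}$ with
\[
\abs{j(z)-\theta k(z)}\ge k(z)/20,
\]
and consider the compact rectangle around $z$ given by
\[
\Omega=\{\abs{u-u(z)}\le\delta/2,\ \abs s\le\delta^\theta\}.
\]
It lies in a half-plane, so $j=j(z)+O(1)$ on $\Omega$. Also $k\ge\frac9{10}k(z)-O(1)$ on $\Omega$. Hence $w_u\ge\frac98k(z)-O(1)$, and
\[
\rho_u\gtrsim\delta^{-1}\quad\text{on }\Omega.
\]
On the part of $\Omega$ where $\abs s\ge\delta^\theta/2$, we have $k=\theta k(z)+O(1)$. There $w_s\ge\frac{81}{80}k-O(1)$ by the choice of $\theta$, and so
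\[
\rho_s\gtrsim\delta^{-\theta}\quad\text{on }\Omega\cap\{\abs s\ge\delta^\theta/2\}.
\]
A path from $z$ that leaves $\Omega$ either changes $u$ by $\delta/2$ within $\Omega$, or changes $s$ by $\delta^\theta/2$ within this part. In both cases its length is bounded below by a positive constant independent of $z$. But $\gamma$ leaves $\Omega$, and the lengths of its tails tend to zero. This is a contradiction.

If $j$ is unbounded below, the same argument applies with $u$ and $s$ exchanged and $j$ replaced by $-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Lemmas \ref{lem:splitting}, \ref{lem:metric} and \ref{lem:complete}, $f$ is an Anosov diffeomorphism of the complete open surface $(M,\mathbf g)$. By Lemmas \ref{lem:spread}(1) and \ref{lem:closing}, every non-empty open set contains a periodic point.

Fix an odd $l$. Lemma \ref{lem:spread}(1) provides a compact unstable arc $\gamma$ that traverses $Q_l$ horizontally and a compact stable arc $\sigma$ that traverses it vertically. Iterating Lemma \ref{lem:spread}(2) gives $Z_n(\gamma,\sigma)\ge(a_{l-3}+1)^n$. Hence $h_G\ge\log(a_{l-3}+1)$ for every odd $l$. For $a_i=\abs i$ this gives $h_G=\infty$, and by Theorem \ref{thm:main} there is no Margulis system.

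For $a_i=0$ we have $df=\sA$ everywhere, so $E^s=\ker du$ and $E^u=\ker ds$. Since $du$ is closed, the measures $\abs{du}$ on unstable leaves form a Margulis system with exponent $\log\Lambda$. Thus $h_G\le\log\Lambda$. A segment $\{s=0,\ 0<u\le r_0\}$ at a vertex is an unstable ray, and its mass is $r_0$.
\end{proof}

\begin{thebibliography}{CRRU18}

\bibitem[BD24]{BD} S.~Ben Ovadia and J.~DeWitt, \emph{Anosov diffeomorphisms of open surfaces}, arXiv:2407.16650.

\bibitem[BM77]{BM} R.~Bowen and B.~Marcus, \emph{Unique ergodicity for horocycle foliations}, Israel J. Math. 26 (1977).

\bibitem[But]{But} C.~Butler, \emph{The Patterson--Sullivan construction and global leaf geometry for Anosov flows}, preprint.

\bibitem[BSYY26]{BSYY} J.~Buzzi, Y.~Shi, F.~Yang and J.~Yang, \emph{Margulis measures on expanding foliations: construction and rigidity}, arXiv:2607.13556.

\bibitem[CRRU18]{CRRU} P.~Carrasco, F.~Rodriguez Hertz, J.~Rodriguez Hertz and R.~Ures, \emph{Partially hyperbolic dynamics in dimension three}, Ergodic Theory Dynam. Systems 38 (2018).

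\bibitem[CTW26]{CTW} V.~Climenhaga, D.~J.~Thompson and T.~Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

\bibitem[Cyr10]{Cyr} V.~Cyr, \emph{Transient Markov shifts}, Ph.D. thesis, Pennsylvania State University, 2010.

\bibitem[FSV25]{FSV} A.~Florio, B.~Schapira and A.~Vaugon, \emph{Measure of maximal entropy for $H$-flows on non-compact manifolds}, arXiv:2512.04657.

\bibitem[Hir01]{Hir} K.~Hiraide, \emph{A simple proof of the Franks--Newhouse theorem on codimension-one Anosov diffeomorphisms}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[HHW13]{HHW} W.~P.~Hooper, P.~Hubert and B.~Weiss, \emph{Dynamics on the infinite staircase}, Discrete Contin. Dyn. Syst. 33 (2013).

\bibitem[Mar70]{Mar} G.~A.~Margulis, \emph{Certain measures associated with U-flows on compact manifolds}, Funct. Anal. Appl. 4 (1970).

\bibitem[Pat76]{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

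\bibitem[Pen88]{Pen} R.~C.~Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[Pla75]{Pla} J.~F.~Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975).

\bibitem[Pru64]{Pru} W.~E.~Pruitt, \emph{Eigenvalues of non-negative matrices}, Ann. Math. Statist. 35 (1964).

\bibitem[Rob03]{Rob03} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Rob11]{Rob11} T.~Roblin, \emph{Comportement harmonique des densit\'es conformes et fronti\`ere de Martin}, Bull. Soc. Math. France 139 (2011).

\bibitem[RS75]{RS} D.~Ruelle and D.~Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology 14 (1975).

\bibitem[Sar01]{Sar} O.~Sarig, \emph{Thermodynamic formalism for null recurrent potentials}, Israel J. Math. 121 (2001).

\bibitem[Shw19]{Shw} O.~Shwartz, \emph{Thermodynamic formalism for transient potential functions}, Comm. Math. Phys. 366 (2019).

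\bibitem[Sul79]{Su79} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem[Sul87]{Su87} D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987).

\bibitem[Tho16]{Tho} K.~Thomsen, \emph{Dissipative conformal measures on locally compact spaces}, Ergodic Theory Dynam. Systems 36 (2016).

\bibitem[Thu88]{Thu} W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem[UY26]{UY} R.~Ures and T.~Yu, \emph{Anosov diffeomorphisms of finite-type surfaces}, arXiv:2609.18253.

\bibitem[Whi73]{Whi} W.~White, \emph{An Anosov translation}, in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 667--670.

\end{thebibliography}

\end{document}
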